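\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\ka}{\kappa}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}
\title[Leray's problem for magnetically dominated MHD]{Leray's problem and global stability of Poiseuille flow for magnetically dominated MHD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study incompressible MHD flows through distorted plane channels and axisymmetric pipes with no-slip, perfectly conducting walls. We solve Leray's problem at every Reynolds number, provided that the magnetic flux exceeds an explicit multiple of the mass flux. The multiple depends only on the magnetic Prandtl number, and not on the shape of the duct. A steady flow exists, and every regular steady flow tends exponentially to the Poiseuille flows in the outlets. Under the same condition, plane Poiseuille flow attracts all two-dimensional solutions, however large the initial perturbation. The proofs combine a nonlinear version of the good unknown of MHD boundary layer theory with the maximum principle for the flux function.
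\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider steady flows of a conducting fluid through an infinitely long duct $\Omega$:
\begin{equation}\label{mhd}
\left\{\begin{aligned}
&u\cdot\nabla u+\nabla P-h\cdot\nabla h-\nu\Delta u=0,\\
&u\cdot\nabla h-h\cdot\nabla u-\ka\Delta h=0,\\
&\nabla\cdot u=\nabla\cdot h=0.
\end{aligned}\right.
\end{equation}
The unknowns are the velocity $u$, the magnetic field $h$ and the total pressure $P$. The viscosity $\nu$ and the resistivity $\ka$ are positive constants. The wall is at rest and perfectly conducting:
\begin{equation}\label{bc}
u=0,\qquad h\cdot n=0,\qquad n\times\curl h=0\qquad\text{on }\pa\Omega .
\end{equation}
Two kinds of ducts are treated together.
\begin{itemize}
\item \emph{Channels.} Here $\Omega=D\subset\R^2$ is simply connected and bounded by two disjoint smooth curves $\Gamma_\pm$. It is the union of a bounded set and two disjoint outlets $\Omega_\pm=\{\pm x>0,\ |y|<d_\pm\}$. Each outlet is written in its own positively oriented Cartesian coordinates, with its upper side on $\Gamma_+$.
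\item \emph{Pipes.} Here $\Omega\subset\R^3$ is obtained by rotating a domain $D\subset\{y>0\}$ about the $x$-axis. The boundary of $D$ consists of the axis $\Gamma_-$ and a smooth curve $\Gamma_+$ disjoint from it. Outside a bounded set, $\Omega$ consists of two circular outlets $\Omega_\pm=\{\pm x>0,\ y<d_\pm\}$, each with its own origin of $x$. All vector fields are axisymmetric with zero azimuthal component.
\end{itemize}
We prescribe the fluxes of $u$ and $h$ through a cross-section $S$:
\begin{equation}\label{flux}
\int_Su\cdot n=F_u,\qquad \int_Sh\cdot n=F_h\neq0 .
\end{equation}
In an outlet with cross-section $S_\pm$ these fluxes are carried by the laminar solution
\begin{equation}\label{lam}
h_\pm=\frac{F_h}{|S_\pm|}e_1,\qquad u_\pm=\alpha\Big(1-\frac{y^2}{d_\pm^2}\Big)h_\pm,\qquad
\alpha=\begin{cases}3F_u/(2F_h)&\text{in a channel},\\ 2F_u/F_h&\text{in a pipe}.\end{cases}
\end{equation}
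Thus $|\alpha|$ is the Alfv\'en number, the ratio of the centreline speed to the Alfv\'en speed. There are two basic questions:
\begin{itemize}
\item (Leray's problem) is there a solution that tends to \eqref{lam} in both outlets?
\item does the laminar flow attract the time-dependent solutions in a straight duct?
\end{itemize}

We first recall what is known without magnetic field. Amick \cite{A} solved Leray's problem when the Reynolds number is small. Ladyzhenskaya and Solonnikov \cite{LS} constructed, for any flux, solutions whose Dirichlet integral is uniformly locally bounded, but they could identify the behaviour at infinity only for small flux; see also \cite[Chapter XIII]{G}. For large flux there are invertibility, uniqueness and structural stability results for Poiseuille flow in straight ducts \cite{R,WX,GGKRS}. The problem in a general distorted channel is recorded as unresolved in the recent work \cite{GGKRS}. The second question has a negative answer in general, because plane Poiseuille flow is linearly unstable at large Reynolds number \cite{GGN}.

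The effect of a parallel magnetic field on channel flow has been studied at the linear level since Stuart \cite{S} and Hunt \cite{Hu}. It is invisible to the usual energy method, since a uniform field drops out of the energy identity. Nor is stabilization by a strong field automatic once dissipation is present. For sinusoidal shear flow without walls and $\nu<\ka$, the authors of \cite{FCG} found an instability at every field strength. Nonlinear results at high Reynolds number, such as \cite{Li,Do} for Couette flow without walls, concern perturbations that are small in terms of the viscosity.

A mechanism that does work at a no-slip wall was found in boundary layer theory. Liu, Xie and Yang \cite{LXY1,LXY2} used the magnetic stream function to cancel the stretching terms produced by the shear. Liu, Yang and Zhang \cite{LYZ} gave a divergence-free form of this good unknown. With it they proved the stability of steady shear layers under small forces when the magnetic field dominates the velocity. We show that their transformation has an exact nonlinear counterpart, which controls solutions of any size and answers both questions above.

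\medskip
{\bf Assumption.} Throughout the paper,
\begin{equation}\label{ass}
|\alpha|\le\frac1{10}\min\Big\{\sqrt{\frac\nu\ka},\ \sqrt{\frac\ka\nu}\Big\}.
\end{equation}
For $\nu=\ka$ this reads $|F_h|\ge15|F_u|$ in a channel and $|F_h|\ge20|F_u|$ in a pipe. The Reynolds numbers $|F_u|/\nu$ and $|F_u|/\ka$ may be arbitrarily large.

We call a solution \emph{regular} if it is smooth in $\overline\Omega$ and $u,h\in W^{1,\infty}(\Omega)$. By local elliptic regularity, this is the class of solutions with uniformly locally bounded Dirichlet integral. Let $\Omega_0=\Omega\setminus\overline{\Omega_+\cup\Omega_-}$.

\begin{theorem}\label{thm1}
Let $\Omega$ be any channel or pipe as above, and assume \eqref{ass}.
\begin{itemize}
\item[(i)] The problem \eqref{mhd}--\eqref{flux} has a regular solution. If $d_+=d_-$, there is one with
\begin{equation}\label{unif}
\|(u,h)\|_{H^1(\Omega_0)}+\sum_\pm\|(u-u_\pm,h-h_\pm)\|_{H^1(\Omega_\pm)}\le C|F_h|,
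\end{equation}
where $C$ depends only on $\Omega$ and $\nu/\ka$.
\item[(ii)] For every regular solution and every $k\ge0$ there are $C,c>0$ such that
\[
|\nabla^k(u-u_\pm)|+|\nabla^k(h-h_\pm)|\le Ce^{-c|x|}\qquad\text{in }\Omega_\pm .
\]
\item[(iii)] If $\Omega$ is straight, the laminar flow is the only regular solution.
\end{itemize}
\end{theorem}

For the second question let $\Pi=(\R/\ell\mathbb Z)\times(-1,1)$, with an arbitrary period $\ell$, and let $H\neq0$. Consider
\begin{equation}\label{evol}
\left\{\begin{aligned}
&\pa_tu+u\cdot\nabla u+\nabla P-h\cdot\nabla h-\nu\Delta u=2\nu\alpha He_1,\\
&\pa_th+u\cdot\nabla h-h\cdot\nabla u-\ka\Delta h=0,\\
&\nabla\cdot u=\nabla\cdot h=0,
\end{aligned}\right.
\end{equation}
with periodic $P$, the boundary conditions \eqref{bc}, and magnetic flux $2H$. The laminar state is $u_s=\alpha H(1-y^2)e_1$, $h_s=He_1$. For divergence-free initial data in $L^2(\Pi)$ that are tangent to the walls, the classical two-dimensional theory \cite{DL,ST} gives a unique global weak solution. It is continuous in $L^2$ and smooth for $t>0$.

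\begin{theorem}\label{thm2}
Assume \eqref{ass}. For every such solution there is $T\ge0$ such that, for all $t\ge T$,
\begin{equation}\label{decay}
\|(u-u_s,h-h_s)(t)\|_{L^2}\le2\,e^{-\frac1{10}\min\{\nu,\ka\}(t-T)}\,\|(u-u_s,h-h_s)(T)\|_{L^2}.
\end{equation}
If $Hh_1\ge0$ at the initial time, one can take $T=0$, whatever the initial velocity.
\end{theorem}

\begin{remark}
We compare these statements with the earlier work.
\begin{itemize}
\item[(a)] The results of \cite{LYZ} are perturbative: the force is smaller than a power of the viscosity, and the solution is close to a shear flow. Here the solution need not be close to any known flow, and neither the geometry nor the period is restricted. We know of no previous solution of Leray's problem for MHD at arbitrary Reynolds number, nor of a previous proof of global stability of an MHD channel flow at all Reynolds numbers.
\item[(b)] The bound \eqref{unif} survives the limit $\nu,\ka\to0$ with fixed ratio. Likewise, the factor $2$ in \eqref{decay} excludes any transient growth that increases with the Reynolds number.
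\item[(c)] We do not claim that the number $1/10$ is optimal, or that the solution in a distorted duct is unique. The Navier--Stokes case $F_h=0$ and general three-dimensional flows are not covered.
\end{itemize}
\end{remark}

The proofs have three ingredients. We describe them for a channel, where $u=\nabla^\perp\chi$ and $h=\nabla^\perp\psi$.
\begin{itemize}
\item[(a)] \underline{Nonlinear good unknown}. The laminar flow satisfies $\chi=A(\psi)$, with a cubic polynomial $A$ that does not depend on the width of the outlet. For an arbitrary solution we put $\xi=\chi-A(\psi)$ and $w=\nabla^\perp\xi=u-A'(\psi)h$. The linearization of $w$ at a shear flow is the good velocity of \cite{LYZ}. The field $w$ is divergence free, vanishes on the wall, and carries no flux.
\item[(b)] \underline{Exact cancellation}. When the momentum equation is tested with $w$, the induction equation turns the inertial and Lorentz terms into multiples of $\ka$. This is why the Reynolds number disappears. The corresponding functional is the energy--Casimir functional of ideal MHD \cite{HMRW}, built from the energy and a generalized cross helicity. The new point is that its \emph{dissipation} is coercive for solutions of any size.
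\item[(c)] \underline{Maximum principle}. The dissipation contains cubic terms involving $|h|^2$. However, $\psi$ is bounded by its wall values, and the Gagliardo--Nirenberg inequality then bounds $\||h|^2\|_{L^2}$ \emph{linearly} in terms of the current. The maximum principle for $\psi$ was used for planar Liouville theorems in \cite{DHS}.
\end{itemize}
The decay in the outlets is then obtained by a Saint-Venant argument, as in \cite{LS}.

Section 2 collects the properties of the flux function. Theorem \ref{thm1} is proved in Section 3 and Theorem \ref{thm2} in Section 4. The Appendix contains a weighted inequality needed for pipes.

\medskip
{\bf Notations.} We put $\rho=1$ in a channel and $\rho=y$ in a pipe. Integrals are taken with respect to $\rho\,dx\,dy$ unless another measure is displayed, and $\|\cdot\|$ is the corresponding $L^2$ norm. In a pipe, gradients, divergences and Sobolev spaces are the three-dimensional ones. For $L\ge0$, $\Omega_L$ is the part of $\Omega$ left after removing $\{|x|\ge L\}$ from the outlets, and $D_L$ is the corresponding part of $D$. Constants $C$ never depend on $L$.

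\section{Flux function}

For a function $f$ on $D$ define
\[
\CV f=\rho^{-1}(\pa_yf,-\pa_xf),\qquad \CL f=\pa_x(\rho^{-1}\pa_xf)+\pa_y(\rho^{-1}\pa_yf).
\]
The field $\CV f$ is divergence free and has scalar vorticity $\CL f$. Moreover $|\nabla f|=\rho|\CV f|$ and $\CV f\cdot\nabla g=-\CV g\cdot\nabla f$. We write
\[
u=\CV\chi,\qquad h=\CV\psi,\qquad \omega=\CL\chi,\qquad j=\CL\psi .
\]
The system is invariant under $h\mapsto-h$ and under $(u,h,P,\nu,\ka)\mapsto(cu,ch,c^2P,c\nu,c\ka)$ for $c>0$. Both maps preserve \eqref{ass}. We may therefore assume that $\psi$ equals the left endpoint of $I$ on $\Gamma_-$ and the right endpoint on $\Gamma_+$, where
\[
\begin{array}{lll}
I=[-1,1],& a(s)=\alpha(1-s^2)&\text{in a channel},\\
I=[0,1],& a(s)=\alpha(1-s)&\text{in a pipe}.
\end{array}
\]
Let $A(s)=\int_0^sa$. The condition on $F_u$ becomes $\chi=A(\psi)$ on $\pa D$. Note that $a(\psi)=0$ on the wall and that $a''$ is constant.

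The electric field $\ka\curl h-u\times h$ is curl free, is normal to the $(x,y)$-plane, and vanishes on the wall. Hence it is zero, that is,
\begin{equation}\label{ohm}
\ka\rho j=u\cdot\nabla\psi .
\end{equation}
Conversely, \eqref{ohm} and the no-slip condition imply the induction equation and $j=0$ on the wall. Since $u\cdot\nabla u=\nabla|u|^2/2-\rho^{-1}\omega\nabla\chi$, and similarly for $h$, the momentum equation is equivalent to
\begin{equation}\label{mom}
\nu\int\omega\,\CL\varphi=\int\rho^{-1}(jh-\omega u)\cdot\nabla\varphi
\end{equation}
for all $\varphi$ of bounded support with $\varphi|_{\pa D}=0$ and $\CV\varphi\in H^1_0(\Omega)$.

Fix a function $\psi_0$ with values in $I$ and with the boundary values of $\psi$, such that $h_0=\CV\psi_0$ is smooth in $\overline\Omega$. In the outlets we require $\psi_0=y/d_\pm$ (channel) or $\psi_0=y^2/d_\pm^2$ (pipe) for $|x|\ge1$. There $h_0=h_\pm$ and $a(\psi_0)h_0=u_\pm$. Fix also a smooth function $m>0$ that equals $|h_\pm|^2$ for $|x|\ge1$ in the outlets. If $d_+=d_-$, we take $m$ constant. Put
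\[
\phi=\psi-\psi_0,\qquad b=\CV\phi=h-h_0,\qquad K=\Omega_2 .
\]

For $L\ge3$ let $X_L$ be the space of functions $\phi$ such that $\phi\in H^2\cap H^1_0(\Omega_L)$ in a channel, or $\rho^{-1}\phi\,e_{\rm az}\in H^2\cap H^1_0(\Omega_L)$ in a pipe. Here $e_{\rm az}$ is the azimuthal unit vector, and $\Delta(\rho^{-1}\phi\,e_{\rm az})=(\CL\phi)e_{\rm az}$. Such functions are continuous and vanish on $\pa D_L$. We use three standard facts.

First, $\CL:X_L\to L^2$ is an isomorphism. This is $H^2$ regularity for the Dirichlet problem, with odd reflection across the two flat ends.

Second, the div--curl identity for tangential fields gives
\begin{equation}\label{divcurl}
\|\nabla\CV\phi\|^2=\|\CL\phi\|^2+\int_{\pa\Omega}k\,|\CV\phi|^2\,dS,\qquad \phi\in X_L,
\end{equation}
where $k$ is the signed curvature of the wall curves. The boundary term is supported on the curved part of the wall. It vanishes if $\CV\phi\in H^1_0$ or if $\phi$ is supported in an outlet.

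Third, if $f=0$ on $\pa D$, then on each cross-section $S$ of an outlet
\begin{equation}\label{poin}
\|f/\rho\|_{L^2(S)}+\|\CV f\|_{L^2(S)}\le C\|\nabla\CV f\|_{L^2(S)} .
\end{equation}
Indeed, the first component of $\CV f$ has mean zero, the second vanishes on the wall, and $|f|\le C\rho\|\CV f\|_{L^2(S)}$.

\begin{lemma}\label{lem:max}
{\rm(1)} Let $v\in H^1(\Omega_L)$ be divergence free. Let $\psi\in X_L$ or $\psi\in\psi_0+X_L$ solve $\ka\rho\CL\psi=v\cdot\nabla\psi$. If the values of $\psi$ on $\pa D_L$ lie in a closed interval $J$, then so do all its values.

{\rm(2)} For every regular solution, $\psi$ takes its values in $I$.
\end{lemma}

\begin{proof}
Let $f$ be $\psi$ minus its projection onto $J$, so that $f$ vanishes on the boundary. In part (2) take $J=I$ and $v=u$. Let $\vartheta=1$ in part (1). In part (2) let $\vartheta$ equal $1$ on $\Omega_R$, vanish outside $\Omega_{R+1}$, and depend only on $x$ in the outlets. Multiplying the equation by $\vartheta f$ gives
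\[
\ka\int\vartheta|\nabla f|^2=\int\Big(\frac12f^2v-\ka f\nabla f\Big)\cdot\nabla\vartheta .
\]
In a pipe we have used $\rho\CL=\Delta-2y^{-1}\pa_y$ and $\int\vartheta\,\pa_y(f^2)\,dx\,dy=0$. This proves (1).

In (2), Poincar\'e's inequality bounds the right side by $C\int_{\Omega_{R+1}\setminus\Omega_R}|\nabla f|^2$. This is bounded in $R$, so $\nabla f\in L^2(\Omega)$. The right side therefore tends to zero as $R\to\infty$, and $f=0$.
\end{proof}

\begin{lemma}\label{lem:GN}
For $\phi\in X_L$ and $b=\CV\phi$,
\[
\big\|\rho|b|^2\big\|\le\|\phi\|_{L^\infty}\big(\|\CL\phi\|+\gamma\|\nabla b\|\big),
\]
where $\gamma=2$ in a channel and $\gamma=4$ in a pipe. The channel inequality also holds for $\phi\in H^2\cap H^1_0(\Pi)$.
\end{lemma}

\begin{proof}
In a channel, integration by parts gives
\[
\int|\nabla\phi|^4=-\int\phi\,\big(|\nabla\phi|^2\Delta\phi+2\nabla^2\phi(\nabla\phi,\nabla\phi)\big),
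\]
and we apply the Cauchy--Schwarz inequality. The pipe is treated in the Appendix.
\end{proof}

The nonlinear terms will be measured by
\[
q=\rho\,(|h_0+b|^2-m),\qquad
\Sigma=\Sigma[\phi]=\begin{cases}|q|+m|\phi|&\text{in a channel},\\ |q|&\text{in a pipe}.\end{cases}
\]

\begin{lemma}\label{lem:sigma}
Suppose that $|\phi|\le2.01$ in a channel and $|\phi|\le1$ in a pipe.

{\rm(1)} If $\phi\in X_L$ is supported in the part $|x|\ge1$ of an outlet, then $\|\Sigma\|\le8\|\CL\phi\|$. The same holds for $\phi\in H^2\cap H_0^1(\Pi)$, with $\psi_0=y$ and $m=1$.

{\rm(2)} If $\phi\in X_L$ and $j=\CL(\psi_0+\phi)$, then for every $\eta>0$
\[
\|\Sigma\|\le8\|j\|+C,\qquad \|b\|_{H^1}\le C(1+\|j\|),\qquad \|h_0+b\|_{L^2(K)}\le\eta\|j\|+C_\eta .
\]
The constants depend only on $\Omega$ and, in the last estimate, on $\eta$.
\end{lemma}

\begin{proof}
Let $N=\max\{\|\CL\phi\|,\|\nabla b\|\}$, and write
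\[
q=\rho|b|^2+2\rho\,h_0\cdot b+\rho(|h_0|^2-m).
\]
By Lemma \ref{lem:GN}, the first term has norm at most $6.03N$ in a channel and $5N$ in a pipe. The last term is bounded and supported in $K$.

Consider a cross-section with $|x|\ge1$ of an outlet with half-width or radius $d$. In a channel, the Poincar\'e inequalities on an interval of length $2d$ give, on this section,
\[
\|2h_0\cdot b\|=\frac2d\|\pa_y\phi\|\le\frac4\pi\|\pa_y^2\phi\|,\qquad \|m\phi\|\le\frac4{\pi^2}\|\pa_y^2\phi\| .
\]
In a pipe, $2\rho|h_0\cdot b|\le4|b_1|/d$ and $b_1$ has mean zero. On a convex set, the Poincar\'e constant for functions of mean zero is at most the diameter divided by $\pi$ \cite{PW}. Hence $\|2\rho h_0\cdot b\|\le\frac8\pi\|\nabla b\|$ on the section. Both $6.03+4/\pi+4/\pi^2$ and $5+8/\pi$ are less than $7.8$, so
\begin{equation}\label{78}
\|\Sigma\|\le7.8N+C\big(1+\|b\|_{L^2(K)}\big).
\end{equation}
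In case (1) the last term is absent and $N=\|\CL\phi\|$ by \eqref{divcurl}. This proves (1).

For (2), note that $b\mapsto\|\nabla\phi\|_{H^{-1}(K)}$ is a norm weaker than that of $L^2(K)$, and it is bounded by $C\|\phi\|_{L^\infty}$. The embedding and the trace map of $H^1(K)$ into $L^2$ are compact. Ehrling's lemma therefore gives
\begin{equation}\label{ehr}
\|b\|_{L^2(K)}+\|b\|_{L^2(\pa K)}\le\eta\|\nabla b\|+C_\eta .
\end{equation}
Since $\CL\psi_0$ is bounded and supported in $K$, \eqref{divcurl} and \eqref{ehr} imply $N\le1.01\|j\|+C$. The three estimates now follow from \eqref{78}, \eqref{ehr} and \eqref{poin}.
\end{proof}

\section{Steady flows}

We introduce the good unknown
\begin{equation}\label{good}
\xi=\chi-A(\psi),\qquad w=\CV\xi=u-a(\psi)h,\qquad \zeta=\CL\xi .
\end{equation}
From now on $a$ and $a'$ are evaluated at $\psi$ unless another argument is shown. The no-slip condition and the prescribed mass flux say exactly that $\xi=0$ on $\pa D$ and $w=0$ on $\pa\Omega$. Since $h\cdot\nabla\psi=0$, equation \eqref{ohm} becomes
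\begin{equation}\label{ohm2}
\ka\rho\CL\psi=w\cdot\nabla\psi ,
\end{equation}
which is linear in $\psi$ for given $w$. Let $V_L=\{\xi\in X_L:\CV\xi\in H^1_0(\Omega_L)\}$. By \eqref{divcurl}, this is a Hilbert space with norm $\|\CL\xi\|=\|\nabla\CV\xi\|$.

Theorem \ref{thm1} rests on the next two propositions.

\begin{proposition}\label{prop:ex}
For every $L\ge3$ there are $\xi\in V_L$ and $\phi\in X_L$ such that $\psi=\psi_0+\phi$ and $\chi=\xi+A(\psi)$ satisfy \eqref{ohm2}, and \eqref{mom} for all $\varphi\in V_L$. The function $\psi$ takes its values in $I$, and
\begin{equation}\label{apriori}
\|w\|_{H^1(\Omega_L)}+\|b\|_{H^1(\Omega_L)}\le C .
\end{equation}
If $d_+=d_-$, then $C$ depends only on $\Omega$ and $\nu/\ka$.
\end{proposition}

\begin{proposition}\label{prop:SV}
For a regular solution, let
\[
E(t)=\int_{\Omega_+\cap\{t<x<t+1\}}\big(|\nabla w|^2+|\nabla b|^2\big).
\]
There is a constant $C$, depending on the solution, such that for $2\le s<t$
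\begin{equation}\label{SV}
\int_{\Omega_+\cap\{s<x<t\}}\big(|\nabla w|^2+|\nabla b|^2\big)\le C\big(E(s-1)+E(t)\big).
\end{equation}
The analogous estimate holds in $\Omega_-$. If $\Omega$ is straight and $\psi_0$ is the laminar flux function, the estimate holds in $\Omega$ for all $s<t$.
\end{proposition}

\subsection{Cancellation and coercivity}
By the chain rule, $\omega=\zeta+aj+a'\rho|h|^2$. Put $\omega_0=\rho m\,a'(\psi_0)$ and
\begin{equation}\label{defs}
\begin{aligned}
\tilde\omega&=\omega-\omega_0=\zeta+aj+a'q+\rho m\,a''\phi,\\
M&=a\omega-j-\rho m\,aa'=a\zeta-(1-a^2)j+aa'q,\\
\CQ&=\nu\tilde\omega\zeta-\ka Mj .
\end{aligned}
\end{equation}
In the part $|x|\ge1$ of an outlet, $\omega_0$ is the vorticity of $u_\pm$, which is a constant multiple of $y$. If $\varphi\in V_L$ is supported there, integration by parts shows that $\int\omega_0\CL\varphi$ is a multiple of $\int(\CV\varphi)_1$. As $\CV\varphi$ carries no flux,
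\begin{equation}\label{orth}
\int\omega_0\,\CL\varphi=0 .
\end{equation}

\begin{lemma}\label{lem:cancel}
Assume \eqref{ohm2}. Either let $\xi\in V_L$, $\phi\in X_L$ and $\vartheta=1$, or let the solution be regular and $\vartheta=\vartheta(x)$ be a smooth function with bounded support in an outlet. Then
\[
\int\rho^{-1}(jh-\omega u)\cdot\nabla(\vartheta\xi)
=\ka\int\vartheta Mj+\int\vartheta\xi\,aa'\,h\cdot\nabla m-\int\rho^{-1}\xi\,(Mh+\omega w)\cdot\nabla\vartheta .
\]
\end{lemma}

\begin{proof}
By \eqref{ohm2} and $w\cdot\nabla\xi=0$,
\[
h\cdot\nabla\xi=-w\cdot\nabla\psi=-\ka\rho j,\qquad u\cdot\nabla\xi=a\,h\cdot\nabla\xi=-\ka\rho\,aj .
\]
The left side therefore equals
\[
\ka\int\vartheta(a\omega-j)j+\int\rho^{-1}\xi\,(jh-\omega u)\cdot\nabla\vartheta .
\]
Substitute $a\omega-j=M+\rho m\,aa'$. The field $aa'h$ is divergence free and $\xi$ vanishes on the boundary, so
\[
\ka\int\vartheta\rho m\,aa'j=-\int\vartheta m\,aa'\,h\cdot\nabla\xi=\int\xi\,aa'\,h\cdot\nabla(\vartheta m).
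\]
Finally, $\rho m\,aa'h+jh-\omega u=-Mh-\omega w$.
\end{proof}

\begin{lemma}\label{lem:coer}
At every point where $|\psi|\le1.01$ (channel) or $\psi\in[0,1]$ (pipe),
\[
\CQ\ge\frac\nu8\zeta^2+\frac9{10}\ka j^2-\frac{17}{20}\ka\Big(\frac\Sigma8\Big)^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{defs},
\[
\CQ=\nu\zeta^2+\ka(1-a^2)j^2+(\nu-\ka)aj\zeta+\nu\zeta\,(a'q+\rho m\,a''\phi)-\ka\,aa'qj .
\]
In the given range of $\psi$ we have $|a|\le|\alpha|$, $|aa'|\le\alpha^2$ and $|a'q+\rho m\,a''\phi|\le2.02|\alpha|\Sigma$. Assumption \eqref{ass} gives $|\alpha|\le1/10$ and $|\alpha|\max\{\nu,\ka\}\le\sqrt{\nu\ka}/10$. With $X=\sqrt\nu|\zeta|$, $Y=\sqrt\ka|j|$ and $Z=\sqrt\ka\,\Sigma/8$, we obtain
\begin{align*}
\CQ&\ge X^2+0.99Y^2-0.1XY-1.616XZ-0.08YZ\\
&\ge0.142X^2+0.9Y^2-0.848Z^2 .\qedhere
\end{align*}
\end{proof}

\subsection{Estimate on truncated ducts}
We prove Proposition \ref{prop:ex} in two steps.

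\medskip
\underline{Step 1: A compact map}. Let $\xi\in V_L$. Equation \eqref{ohm2} for $\psi=\psi_0+\phi$ reads
\[
\ka\CL\phi-(w_2b_1-w_1b_2)=w_2h_{0,1}-w_1h_{0,2}-\ka\CL\psi_0 .
\]
The embedding $H^1(\Omega_L)\subset L^4(\Omega_L)$ is compact in dimensions two and three. Hence the left side is a compact perturbation of the isomorphism $\ka\CL:X_L\to L^2$. It is injective by Lemma \ref{lem:max}(1) with $J=\{0\}$, and so it is invertible. The operator depends continuously on $w\in L^4$. Thus there is a unique solution $\phi\in X_L$, and it depends continuously on $w$ in the $L^4$ norm. By Lemma \ref{lem:max}(1), $\psi$ takes its values in $I$.

Set $u=w+ah$, and define $\CT\xi\in V_L$ by
\[
\nu\int\CL(\CT\xi)\,\CL\varphi=-\nu\int\CL(A(\psi))\,\CL\varphi+\int(u\otimes u-h\otimes h):\nabla\CV\varphi,\qquad\varphi\in V_L .
\]
The functions $\CL(A(\psi))=aj+a'\rho|h|^2$, $u\otimes u$ and $h\otimes h$ belong to $L^2$ and depend continuously on $w$ in the $L^4$ norm. So $\CT:V_L\to V_L$ is continuous and compact. The last integral equals the right side of \eqref{mom}, so the fixed points of $\CT$ are the required solutions.

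\medskip
\underline{Step 2: A priori bound}. Suppose that $\xi=\lambda\CT\xi$ with $0<\lambda\le1$. Take $\varphi=\xi$ and apply Lemma \ref{lem:cancel} with $\vartheta=1$:
\begin{equation}\label{id}
\nu\Big(\frac1\lambda-1\Big)\|\zeta\|^2+\int\CQ=-\nu\int\omega_0\zeta+\int\xi\,aa'\,h\cdot\nabla m .
\end{equation}
By Lemmas \ref{lem:coer} and \ref{lem:sigma}(2), the left side is at least
\[
\frac\nu8\|\zeta\|^2+\frac9{10}\ka\|j\|^2-\frac{17}{20}\ka(\|j\|+C)^2\ge\frac\nu8\|\zeta\|^2+\frac\ka{25}\|j\|^2-C\ka .
\]
For the right side, let $\theta$ be a cut-off that vanishes on $\Omega_1$, equals $1$ outside $K$, and depends only on $x$ in the outlets. By \eqref{orth} and \eqref{poin},
\[
\Big|\int\omega_0\zeta\Big|=\Big|\int\omega_0\,\CL\big((1-\theta)\xi\big)\Big|\le C\|\zeta\| .
\]
The function $\nabla m$ is supported in $K$, and $\|\xi\|_{L^2(K)}\le C\|\zeta\|$ by Poincar\'e's inequality. Lemma \ref{lem:sigma}(2) now gives
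\begin{equation}\label{fin}
\frac\nu8\|\zeta\|^2+\frac\ka{25}\|j\|^2\le C\ka+C\nu\|\zeta\|+C\|\nabla m\|_{L^\infty}\|\zeta\|\,(\eta\|j\|+C_\eta),
\end{equation}
where $C$ depends only on $\Omega$. Choosing $\eta$ small in terms of $\nu$ and $\ka$, we obtain a bound for $\|\zeta\|+\|j\|$ that is independent of $\lambda$ and $L$. If $d_+=d_-$, the last term in \eqref{fin} vanishes, and the bound depends only on $\Omega$ and $\nu/\ka$.

The Leray--Schauder theorem provides a fixed point. Estimate \eqref{apriori} follows from Poincar\'e's inequality and Lemma \ref{lem:sigma}(2). \qed

\subsection{Estimate on the outlets}
We prove Proposition \ref{prop:SV}. By Lemma \ref{lem:max}(2), $\psi$ takes its values in $I$, so Lemmas \ref{lem:sigma} and \ref{lem:coer} apply. Let $\theta=\theta(x)\in[0,1]$ equal $1$ on $[s,t]$ and vanish outside $[s-1,t+1]$, with first and second derivatives bounded independently of $s$ and $t$. Put $\vartheta=\theta^2$ and $R=E(s-1)+E(t)$. On the support of $\theta$, the function $m$ is constant and $j=\CL\phi$.

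Take $\varphi=\vartheta\xi$ in \eqref{mom}. We have $\CL(\vartheta\xi)=\vartheta\zeta-2\vartheta'w_2+\vartheta''\xi/\rho$. By \eqref{orth} and Lemma \ref{lem:cancel},
\begin{equation}\label{loc}
\int\theta^2\CQ=\nu\int\tilde\omega\Big(2\vartheta'w_2-\vartheta''\frac\xi\rho\Big)-\int\vartheta'\,\frac\xi\rho\,(Mh_1+\omega w_1).
\end{equation}
The solution is regular, so $h$ and $\omega$ are bounded. By \eqref{defs},
\[
\Sigma+|\tilde\omega|+|M|\le C\big(|\nabla w|+|\nabla b|+|b|+|\phi|\big).
\]
Together with \eqref{poin}, this bounds the right side of \eqref{loc} by $CR$.

The functions $\CL(\theta\phi)$, $\CL(\theta\xi)$ and $\Sigma[\theta\phi]$ coincide with $j$, $\zeta$ and $\Sigma$ for $s<x<t$. Using \eqref{poin} on the two remaining slabs, we get
\begin{equation}\label{cut}
\|\CL(\theta\phi)\|^2\le\|\theta j\|^2+CR,\qquad \|\CL(\theta\xi)\|^2\le\|\theta\zeta\|^2+CR .
\end{equation}
In the same way, Lemma \ref{lem:sigma}(1) applied to $\theta\phi$ gives
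\[
\|\theta\Sigma\|^2\le\|\Sigma[\theta\phi]\|^2+CR\le64\|\theta j\|^2+CR .
\]
Lemma \ref{lem:coer} and \eqref{loc} then yield
\[
\frac\nu8\|\theta\zeta\|^2+\frac\ka{20}\|\theta j\|^2\le CR .
\]
By \eqref{divcurl}, the left side of \eqref{SV} is at most $\|\CL(\theta\xi)\|^2+\|\CL(\theta\phi)\|^2$. So \eqref{SV} follows from \eqref{cut}. The proof in $\Omega_-$ and in a straight duct is identical. \qed

\subsection{Proof of Theorem \ref{thm1}}
(i) Let $L\to\infty$ in Proposition \ref{prop:ex}. Along a subsequence, $w$ and $b$ converge weakly in $H^1$ and strongly in $L^4$ on bounded sets, and $\psi$ converges uniformly on bounded sets. The limit satisfies \eqref{ohm2}, \eqref{mom}, the boundary and flux conditions, and the bound \eqref{apriori} on all of $\Omega$. De Rham's theorem provides the pressure. In a pipe, averaging over rotations and reflections shows that axisymmetric test fields without swirl suffice for this. We have
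\begin{equation}\label{back}
u-a(\psi_0)h_0=w+a(\psi)b+\big(a(\psi)-a(\psi_0)\big)h_0 .
\end{equation}
By \eqref{apriori}, \eqref{poin} and Lemma \ref{lem:GN}, the right side is bounded in $H^1(\Omega)$. After undoing the normalization, this gives \eqref{unif} when $d_+=d_-$.

In all cases $u$ and $h$ are uniformly locally bounded in $H^1$. We iterate the local $L^p$ estimates for the Stokes system \cite[Chapter IV]{G} and for the Dirichlet problem \eqref{ohm}. They show that $u$ and $h$ are smooth, with all derivatives bounded. The same conclusion holds for any regular solution.

\medskip
(ii) For a regular solution the function $E$ is bounded. By \eqref{SV}, the tail
\[
Y(s)=\int_{\Omega_+\cap\{x>s\}}\big(|\nabla w|^2+|\nabla b|^2\big)
\]
is therefore finite, and so $E(t)\to0$ as $t\to\infty$. Letting $t\to\infty$ in \eqref{SV} gives $Y(s)\le C\big(Y(s-1)-Y(s)\big)$, that is,
\[
Y(s)\le\frac C{1+C}\,Y(s-1).
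\]
Hence $Y$ decays exponentially. By \eqref{poin} and \eqref{back}, so do the $L^2$ norms of $u-u_+$ and $h-h_+$ on unit slabs. Interpolation with the bounded higher derivatives gives the pointwise estimates. The outlet $\Omega_-$ is treated in the same way.

\medskip
(iii) In a straight duct, \eqref{SV} holds for all $s<t$. It shows first that $\nabla w,\nabla b\in L^2(\Omega)$. Letting $s\to-\infty$ and $t\to\infty$ then gives $\nabla w=\nabla b=0$. By \eqref{poin} and \eqref{back}, the solution is laminar. \qed

\section{Nonlinear stability}

We now prove Theorem \ref{thm2}. As before we may assume that $H=1$. We use the notation of the channel case with $\psi_0=y$ and $m=1$, so that $b=h-e_1$, $q=|h|^2-1$ and $\omega_0=-2\alpha y$. With $\Phi=P+(|u|^2-|h|^2)/2$, the system \eqref{evol} becomes
\begin{equation}\label{evol2}
\begin{aligned}
&\pa_tu+\nabla\Phi=\omega\nabla\chi-j\nabla\psi+\nu\Delta u+2\nu\alpha e_1,\\
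&\pa_t\psi+u\cdot\nabla\psi=\ka j,\qquad\psi|_{y=\pm1}=\pm1 .
\end{aligned}
\end{equation}
The field $w$ defined in \eqref{good} still vanishes on the walls. Its flux need not be zero, because the mass flux now varies in time. Define
\[
\CH=\frac12\int_\Pi\Big(|w|^2+(1-a^2)|b|^2\Big).
\]
Its quadratic part is the weighted energy used in \cite{LYZ}.

\begin{lemma}\label{lem:lyap}
For $t>0$ we have $\frac d{dt}\CH=-\int_\Pi\CQ$.
\end{lemma}

\begin{proof}
We have $\pa_tw=\pa_tu-\CV(a\,\pa_t\psi)$, and $\pa_t\psi=0$ on the walls. Hence
\[
\frac d{dt}\frac12\|w\|^2=\int w\cdot\pa_tu+\int a\zeta\,\pa_t\psi .
\]
Next, $|b|^2=|\nabla\psi|^2+1-2\pa_y\psi$, and $\int(1-a^2)\pa_y\psi$ does not depend on time. Therefore
\[
\frac d{dt}\frac12\int(1-a^2)|b|^2=\int\big(-(1-a^2)j+aa'q\big)\pa_t\psi .
\]
Adding these and using \eqref{defs} and \eqref{evol2},
\begin{equation}\label{H1}
\frac d{dt}\CH=\int w\cdot\pa_tu+\int M\,(\ka j-w\cdot\nabla\psi).
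\end{equation}
Test the first equation of \eqref{evol2} with $w$. Since $w\cdot\nabla\chi=a\,w\cdot\nabla\psi$,
\[
\int w\cdot\pa_tu=\int(a\omega-j)\,w\cdot\nabla\psi-\nu\int\omega\zeta+2\nu\alpha\int w_1 .
\]
Here $a\omega-j=M+aa'$ and $\int aa'\,w\cdot\nabla\psi=0$. Also $\int\omega_0\zeta=-2\alpha\int y\,\pa_yw_1=2\alpha\int w_1$. Thus
\[
\int w\cdot\pa_tu=\int M\,w\cdot\nabla\psi-\nu\int\tilde\omega\zeta .
\]
Substituting this into \eqref{H1} proves the lemma.
\end{proof}

\underline{Step 1: The flux function enters the admissible range}. The function $(|\psi|-1)_+$ is a subsolution of $\pa_tg+u\cdot\nabla g=\ka\Delta g$ and vanishes on the walls. Let $g$ be the solution of this Dirichlet problem that equals $(|\psi|-1)_+$ at $t=1$. The energy identity shows that $\|g(t)\|$ decays exponentially. Nash's estimate \cite{N} gives $\|g(t+1)\|_{L^\infty}\le C\|g(t)\|$, with $C$ independent of the divergence-free drift $u$. By comparison, there is $T$ such that
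\begin{equation}\label{range}
|\psi(t)|\le1.01\qquad\text{for }t\ge T .
\end{equation}
If $h_1\ge0$ initially, then $\psi(0)$ is monotone in $y$, so $|\psi(0)|\le1$. The maximum principle then gives \eqref{range} with $T=0$.

\medskip
\underline{Step 2: Decay}. For $t>T$ we have $|\phi|\le2.01$. Lemmas \ref{lem:coer} and \ref{lem:sigma}(1) give
\[
\int\CQ\ge\frac\nu8\|\zeta\|^2+\frac\ka{20}\|j\|^2 .
\]
On $\Pi$ we have $\|\zeta\|=\|\nabla w\|\ge\frac\pi2\|w\|$ and $\|j\|=\|\nabla b\|\ge\frac\pi2\|b\|$. By Lemma \ref{lem:lyap},
\[
\frac d{dt}\CH\le-\frac{\pi^2}{40}\min\{\nu,\ka\}\,\CH\le-\frac15\min\{\nu,\ka\}\,\CH .
\]
It remains to compare $\CH$ with the usual norm. We have $0.99\|(w,b)\|^2\le2\CH\le\|(w,b)\|^2$. Moreover $|a(\psi)-a(y)|\le0.201|\phi|$ and $\|\phi\|\le\frac2\pi\|b\|$, so \eqref{back} gives
\[
\|u-u_s-w\|\le0.23\|b\| .
\]
Each of the norms $\|(w,b)\|$ and $\|(u-u_s,b)\|$ is therefore at most $1.23$ times the other. Since $1.23^2/\sqrt{0.99}<2$, estimate \eqref{decay} follows. When $T=0$ we also use the continuity of the solution in $L^2$ at $t=0$. This proves Theorem \ref{thm2}. \qed

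\section{Appendix}

\underline{\it Proof of Lemma \ref{lem:GN} in a pipe.} Let
\[
J^2=\big\|y|b|^2\big\|^2=\int|b|^2|\nabla\phi|^2\,y\,dx\,dy .
\]
We integrate by parts in the $(x,y)$-plane, using
\[
\pa_x(y|b|^2\pa_x\phi)+\pa_y(y|b|^2\pa_y\phi)=y^2|b|^2\CL\phi+y\,\nabla|b|^2\cdot\nabla\phi+2|b|^2\pa_y\phi .
\]
After a second integration by parts in the last term, we obtain
\begin{equation}\label{app}
J^2=-\int\phi\,\big(y|b|^2\CL\phi+\nabla|b|^2\cdot\nabla\phi\big)+\int\phi^2\,\pa_y|b|^2\,dx\,dy .
\end{equation}
There are no contributions from the axis. Indeed, $|\phi|\le Cy$ because $H^2(\Omega_L)\subset L^\infty$. The boundary terms on $\{y=\delta\}$ are thus bounded by $C\int(\delta^3|b|^3+\delta^2|b|^2)\,dx$. This tends to zero along a sequence $\delta\to0$, because $b\in L^3(\Omega_L)$.

Since $|\nabla\phi|=y|b|$, the first integral in \eqref{app} is at most $\|\phi\|_{L^\infty}J\,(\|\CL\phi\|+2\|\nabla b\|)$. The second is at most $2\|\phi\|_{L^\infty}\|\nabla b\|\,\|\phi b/y\|$. Extend $\phi$ by zero outside $D_L$. Hardy's inequality in $y$, whose constant for these exponents is $1$, gives
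\[
\big\|\phi^2/y^3\big\|^2=\int\phi^4y^{-5}\,dx\,dy\le\int|\pa_y\phi|^4y^{-1}\,dx\,dy\le J^2 .
\]
Hence $\|\phi b/y\|^2\le\big\|y|b|^2\big\|\,\big\|\phi^2/y^3\big\|\le J^2$. Inserting these bounds into \eqref{app} yields $J\le\|\phi\|_{L^\infty}(\|\CL\phi\|+4\|\nabla b\|)$. \qed

\end{document}
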